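\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[square]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tV}{\mathbf{V}}
\newcommand{\tx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf\large KINGMAN APPROXIMATION OF GENEALOGIES AND SEQUENCE DATA FOR LARGE SAMPLES IN CANNINGS MODELS}
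\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sample $n$ individuals from a neutral haploid population of size $N$, and sequence a non-recombining locus at which a birth brings $\mu$ mutations on average. The likelihood of such data is usually computed under Kingman's coalescent, although the true genealogy has simultaneous and multiple mergers long before $n$ is comparable to $N$. For the Wright--Fisher model we determine when this is justified, up to a logarithmic factor. With $\theta=2N\mu$, the total variation distance between the two laws of the complete data is at most $C(1+\sqrt\theta)(n/N)\log^2N$. If $\mu\leq1$ and $\sqrt\theta\,n/N\to\infty$, the distance tends to one, however the parameter of the coalescent is chosen. The critical sample size is therefore $\sqrt{N/\mu}$. The upper bound extends to Cannings models and to parent dependent mutation. It follows from an explicit coupling of the whole genealogy with Kingman's coalescent. Under this coupling all pairwise coalescence times of a Wright--Fisher sample of size $n=\mathrm{o}(N/\log N)$ simultaneously agree with those of the coalescent, up to a factor $1+\mathrm{o}(1)$ and an additive error $\mathrm{o}(1/n)$.
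\end{abstract}

\section{Introduction}

In a Cannings model \citep{Cannings1974}, each generation consists of $N$ individuals, and their numbers of children form an exchangeable vector $\tV=(V_1,\dots,V_N)$ with sum $N$. The vectors of different generations are i.i.d., and given $\tV$ the children are assigned to parents uniformly at random. The Wright--Fisher model is the case where the children pick their parents independently. Two given children are siblings with probability $c=\IE\{V_1(V_1-1)\}/(N-1)$, which we assume is positive. At every birth there is an independent Poisson number of mutations with mean $\mu$, each at a new site. We sample $n$ distinct individuals and record which of them carry each mutation. The usual descriptions of genetic variation at one locus, such as the allelic partition and the site frequency spectrum, are functions of these data.

The law of the data is intractable, and in practice the genealogy is replaced by Kingman's coalescent \citep{Kingman1982a,Kingman1982b}. For fixed $n$ this is well understood \citep{Mohle2000}, and there is also a qualitative limit theory for the whole tree \citep{Gufler2016}. But samples are now often comparable to effective population sizes, and it has been asked repeatedly how large a sample can be before the coalescent gives the wrong answer \citep{Wakeley2003,Fu2006,Bhaskar2014}. In the Wright--Fisher genealogy, simultaneous mergers appear at about $n=N^{1/3}$ and triple mergers at about $n=N^{1/2}$ \citep{Melfi2018a}. The expected site frequency spectrum, on the other hand, remains accurate until $n$ is of order $N$ \citep{Wakeley2003,Melfi2018b}. Neither fact says whether the likelihood is right.

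Bounds at the level of distributions have come from Stein's method. \citet{Gan2017} compare the stationary allele frequencies with a Dirichlet distribution when mutation is parent independent or nearly so; see \citet{Braverman2023} for a better rate. \citet{Gan2021} show that the allelic partition of a Wright--Fisher sample is close in total variation to the Ewens sampling formula when $n\ll N^{1/6}(\log N)^{-1/2}$, and they ask for the correct threshold. These arguments rely on an explicit limit law, which is not available for sequence data.

We work with the genealogy instead, and couple it to the coalescent so that every node moves only slightly. A multiple merger is then matched with several binary mergers joined by very short branches. Since Poisson counts are insensitive to small changes in their means, this gives a bound for the complete data at every mutation rate.

The next section states the results: first the upper and lower bounds for the Wright--Fisher model, then an upper bound for Cannings models, and finally the general coupling theorem behind both upper bounds.

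\section{Main results}

We first fix some notation. Throughout, $2\leq n\leq N$, and $C$ denotes an absolute constant that may change from line to line.

A tree on $[n]=\{1,\dots,n\}$ is described by its matrix $T=(T_{ij})$ of coalescence times. Its lineages at height $t$ are the classes of the relation $T_{ij}\leq t$. For a non-empty proper subset $A$ of $[n]$, let $\ell_A(T)$ be the length of time for which $A$ is a lineage. At most $2n-2$ of these branch lengths are positive. The \emph{data} generated by $T$ with parameter $\theta>0$ is the vector $(\xi_A)$ whose entries, given $T$, are independent Poisson variables with means $\theta\ell_A(T)/2$. Thus $\xi_A$ counts the mutations carried by exactly the individuals in $A$.

Let $T^N$ be the genealogy of the sample, with each generation given length $c$. With $\theta=2\mu/c$, the data generated by $T^N$ are those described in the introduction, and we denote their law by $\cP_{n,\theta}$. We write $\cK_{n,\theta}$ for the law of the data generated by Kingman's $n$-coalescent, in which each pair of lineages merges at rate one.

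\subsection{Wright--Fisher model with arbitrary mutation rate}

Here $c=1/N$ and $\theta=2N\mu$.

\begin{theorem}\label{THM1}
The following hold for the Wright--Fisher model.
\begin{enumerate}
\item[(i)] For all $2\leq n\leq N$ and $\theta>0$,
\[
\dtv(\cP_{n,\theta},\cK_{n,\theta})\leq C\bigl(1+\sqrt\theta\bigr)\frac nN\log^2N.
\]
\item[(ii)] If $n$ and $\mu\leq1$ depend on $N$ in such a way that $\sqrt\theta\,n/N\to\infty$, then
\[
\inf_{\theta'>0}\dtv(\cP_{n,\theta},\cK_{n,\theta'})\to1.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We have $\theta n^2/N^2=2\mu n^2/N$. So for $1/N\leq\mu\leq1$, no test can tell the Wright--Fisher model from the coalescent when $n\ll\sqrt{N/\mu}/\log^2N$. When $n\gg\sqrt{N/\mu}$ a single locus tells them apart, and no choice of effective population size prevents this. In terms of exponents, if $n=N^a$ and $\theta=N^b$ with $0<a\leq1$ and $0\leq b\leq1$, the distance tends to zero for $2a+b<2$ and to one for $2a+b>2$. For bounded $\theta$ the complete data are approximated whenever $n=\mathrm{o}(N/\log^2N)$. The appearance of triple mergers at $n=\sqrt N$ marks the threshold only when $\mu$ is, up to logarithms, of order one.

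We expect that the factor $\log^2N$ can be removed, but we have not proved this.
\end{remark}

The coupling used for part (i) also approximates the tree itself.

\begin{theorem}\label{THM2}
In the Wright--Fisher model with $n\leq N/16$, the genealogy $T^N$ can be coupled with a Kingman $n$-coalescent $T$ so that, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\max_{i\neq j}\,\biggl|\log\frac{T^N_{ij}+1/n}{T_{ij}+1/n}\biggr|\leq\frac{Cn\log(n/\delta)}{\delta N}.
\]
\end{theorem}

The term $1/n$ is the order of a typical external branch. For $n=\mathrm{o}(N/\log N)$ the two trees therefore agree on all scales from the external branches to the root.

\subsection{Cannings model with general mutation structure}

For a general offspring vector, set
\[
c(\tV)=\sum_{j=1}^N\frac{V_j(V_j-1)}{N(N-1)},\qquad\kappa=\frac{\Var c(\tV)}{c}.
\]
Thus $c(\tV)$ is the coalescence probability given $\tV$, and $\kappa$ measures how much it varies between generations. We read $\kappa\log(1+1/\kappa)$ as zero if $\kappa=0$.

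\begin{theorem}\label{THM3}
For every Cannings model, all $2\leq n\leq N$, $\theta>0$ and $B\geq2$,
\[
\dtv(\cP_{n,\theta},\cK_{n,\theta})\leq C\bigl(1+\sqrt\theta\bigr)\frac{nB}N\log^2\Bigl(2+\frac NB\Bigr)+C\sqrt{\theta n\kappa\log(1+1/\kappa)}+\frac{8N}c\IP[V_1>B].
\]
\end{theorem}

\begin{remark}
Following \citet{Gan2017}, write
\[
\alpha=\IE\{V_1(V_1-1)\},\quad\beta=\IE\{V_1(V_1-1)(V_1-2)\},\quad\gamma=\IE\{V_1(V_1-1)V_2(V_2-1)\}.
\]
Expanding the variance gives $\kappa\leq(\gamma-\alpha^2+N^{-1}\IE V_1^4)/(\alpha(N-1))$. Suppose that $\alpha$ is bounded away from zero, that $V_1$ has a bounded exponential moment, and that $\gamma\leq\alpha^2+\bigo(1/N)$. This holds, for instance, for symmetric Dirichlet-multinomial offspring with a fixed parameter. Taking $B$ to be a large multiple of $\log N$ then gives a bound of order $(1+\sqrt\theta)(n/N)\log^3N$.

At the other extreme, fix $n$ and $\theta$ and assume only that $\beta/(\alpha N)\to0$, which is the condition for convergence to Kingman's coalescent \citep{Mohle2000}. For $B=\delta N$ the last term tends to zero by Markov's inequality, and $\kappa\leq\delta+N\IP[V_1>B]/c$. Letting $\delta\to0$ slowly, we see that the bound tends to zero under this condition alone.
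\end{remark}

The results carry over to the $K$-allele model of \citet{Gan2017}, in which a parent of type $i$ has a child of type $j$ with probability $p_{ij}$.

\begin{corollary}\label{COR}
Let $(p_{ij})$ be irreducible, with $p_{ii}\geq1-u$ for all $i$ and some $u\in(0,1/2]$, and set $\theta=2u/c$. Consider the types of $n$ distinct individuals from the stationary Cannings population, and the types of an $n$-sample from the stationary Wright--Fisher diffusion with mutation rates $p_{ij}/c$, $i\neq j$. The total variation distance between their laws is at most
\[
\dtv(\cP_{n,\theta},\cK_{n,\theta})+u\sqrt{2n}.
\]
\end{corollary}

\begin{remark}
The bound does not involve $K$, and mutation may depend on the parent in any way. If $p_{ij}=\pi_j$ for $i\neq j$, the limit is a sample from the Dirichlet distribution with parameters $2(N-1)\pi_j/\alpha$, the distribution appearing in \citet{Gan2017}.
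\end{remark}

\subsection{A coupling theorem for exchangeable genealogies}\label{secgen}

The upper bounds follow from a theorem whose hypothesis concerns a single generation. Let $U$ be a function of $\tV$, which we call the environment; in our applications $U$ is either constant or equal to $\tV$. Put $c(U)=\IE[c(\tV)\mid U]$.

Take $m$ given children and group them into families of siblings. Put the families in uniformly random order, and write the children in a row, family by family. There are $m-1$ \emph{gaps} between neighbours. Call a gap \emph{closed} if it lies between siblings, and \emph{open} otherwise. Define
\begin{equation}\label{haz}
h_j=\IP\bigl[\text{gap $j$ is closed}\bigm|U,\ \text{the states of gaps $1,\dots,j-1$}\bigr],\qquad r=\frac{m\,c(U)}2.
\end{equation}
We say that a value of $U$ is \emph{$\rho$-regular} if, for all $2\leq m\leq n$ and $1\leq j<m$,
\begin{equation}\label{reg}
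r\leq\rho,\qquad h_j\leq\rho\ \text{ almost surely},\qquad\IE\bigl[|h_j-r|\bigm|U\bigr]\leq\rho r.
\end{equation}
Let $U_g$ be the environment of the $g$th step back in time. Let $\widetilde T$ be the genealogy of the sample with step $g$ given length $c(U_g)$. If $U$ is constant, then $\widetilde T=T^N$.

\begin{theorem}\label{THM4}
Let $0<\rho\leq1/2$, let $\omega$ be the probability that $U$ is not $\rho$-regular, and let $\kappa=\Var c(U)/c$. Then $\widetilde T$ can be coupled with a Kingman $n$-coalescent $T$ so that, for every $\delta\in(0,1)$, with probability at least $1-\delta-8\omega/c$,
\begin{equation}\label{tree}
\max_{i\neq j}\,\biggl|\log\frac{\widetilde T_{ij}+1/n}{T_{ij}+1/n}\biggr|\leq\frac{C\rho\log(n/\delta)}\delta.
\end{equation}
Moreover, for every $\theta>0$,
\begin{equation}\label{data}
\dtv(\cP_{n,\theta},\cK_{n,\theta})\leq C\bigl(1+\sqrt\theta\bigr)\rho\log^2(n/\rho)+C\sqrt{\theta n\kappa\log(1+1/\kappa)}+\frac{8\omega}c.
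\end{equation}
\end{theorem}

The proof combines two known devices. One is the description of a planar tree by the coalescence times of neighbouring leaves; see \citet{Kingman1982a}, \citet{Lambert2017} and \citet{Foutel2021}. The other is the hazard construction of \citet{Norros1986} and \citet{Shaked1987}, which builds dependent lifetimes from independent exponential variables. We apply it to the lifetimes of the gaps.

The rest of the paper is organized as follows. We end this section with a short application of Theorem~\ref{THM4}. Section~\ref{sec3} constructs the coupling and proves Theorem~\ref{THM4}. Section~\ref{sec4} treats the Wright--Fisher model, including the lower bound, and Section~\ref{sec5} treats Cannings models.

\paragraph{A simple example: the Moran model.}
Here one individual has two children, one has none, and the others have one each, so that $c=2/(N(N-1))$. Take $U$ constant and $n\leq N/2$. At most one gap is closed, and each is closed with probability $r$, where $(m-1)r\leq n^2/N^2$. Hence $h_j=r/(1-(j-1)r)$ if the earlier gaps are open, and $h_j=0$ otherwise. It follows that $\IE|h_j-r|=2(j-1)r^2$, so \eqref{reg} holds with $\rho=2n^2/N^2$. Since $\omega=\kappa=0$, Theorem~\ref{THM4} gives
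\[
\dtv(\cP_{n,\theta},\cK_{n,\theta})\leq C\bigl(1+\sqrt\theta\bigr)\frac{n^2}{N^2}\log^2N.
\]
In particular, the lower bound in Theorem~\ref{THM1} does not hold for every Cannings model.

\section{The hazard coupling}\label{sec3}

\subsection{Planar representation}

At every ancestor of the sample, put its children in the genealogy in uniformly random order, independently for different ancestors. This orders the lineages of every generation and places the sampled individuals at positions $1,\dots,n$. Gap $i$ lies between positions $i$ and $i+1$. Let $G_i$ be the step at which these two coalesce; we say that gap $i$ closes at step $G_i$. Positions $a<b$ then coalesce at step $\max_{a\leq i<b}G_i$. The number of lineages entering step $g$ is $m_g=1+\#\{i:G_i\geq g\}$.

\begin{lemma}\label{lem1}
The assignment of individuals to positions is uniform, and independent of $(G_i)$ and $(U_g)$. Given the environments and the gaps closed in each step before $g$, the states of the remaining $m_g-1$ gaps after step $g$ have the law described in Section~\ref{secgen}, with $m=m_g$ and $U=U_g$.
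\end{lemma}

\begin{proof}
Condition on the environments. Let $P_g(b_1,\dots,b_k)$ be the probability that step $g$ divides $b_1+\dots+b_k$ given individuals according to a specified partition with these block sizes. An ordered genealogy is specified by the assignment to positions together with the family sizes $b^{(g)}=(b^{(g)}_1,b^{(g)}_2,\dots)$ of each step, read from left to right. Its probability is
\[
\prod_g\frac{P_g(b^{(g)})}{\prod_lb^{(g)}_l!},
\]
which does not depend on the assignment. There are $n!=\prod_gm_g!/m_{g+1}!$ assignments, so the family sizes have probability
\[
\prod_g\frac{m_g!}{m_{g+1}!\prod_lb^{(g)}_l!}\,P_g(b^{(g)}).
\]
The $g$th factor is the probability that the families of $m_g$ children, in uniformly random order, have sizes $b^{(g)}$.
\end{proof}

For $\tx\in(0,\infty)^{n-1}$ and real $y$, define
\[
M_\tx(y)=1+\#\{i:x_i>y\},\qquad t_\tx(y)=\int_0^y\frac{2\,dz}{M_\tx(z)}.
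\]
Let $T(\tx)$ be the tree in which positions $a<b$ coalesce at time $t_\tx(\max_{a\leq i<b}x_i)$.

\begin{lemma}\label{lem2}
If $x_1,\dots,x_{n-1}$ are independent standard exponential variables, then $T(\tx)$, with its leaves relabelled uniformly at random, is Kingman's $n$-coalescent.
\end{lemma}

\begin{proof}
Apply the count in Lemma~\ref{lem1} to the jump chain of the coalescent. It shows that this chain is obtained by closing the gaps in uniformly random order and labelling the leaves uniformly. The order of the $x_i$ is uniform and independent of their spacings. The spacings are independent, and the one on which $M_\tx=m$ is exponential with rate $m-1$. The map $t_\tx$ multiplies it by $2/m$, which gives rate $\binom m2$.
\end{proof}

\subsection{Bounds on the coupling error}

From now on $x_1,\dots,x_{n-1}$ are independent standard exponential variables, independent of $(U_g)$. We use them to build the Cannings genealogy.

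At step $g$, inspect the $m_g-1$ open gaps from left to right. Suppose gap $i$ is the $j$th of these. Let $h_{g,i}$ be the value of $h_j$ in \eqref{haz} for $m=m_g$, $U=U_g$ and the outcomes of the previous inspections of this step. Put $\lambda_{g,i}=-\log(1-h_{g,i})\in[0,\infty]$, and close gap $i$ if
\[
\lambda_{1,i}+\dots+\lambda_{g,i}\geq x_i.
\]
Condition on the environments and on all outcomes so far. By lack of memory and induction over the inspections, the amounts by which the $x_i$ of the open gaps exceed their accumulated $\lambda$'s are independent standard exponentials. So each inspection closes its gap with conditional probability $h_{g,i}$, and $(G_i)$ has the law given in Lemma~\ref{lem1}.

Now set
\[
r_g=\frac{m_gc(U_g)}2,\qquad x_i'=r_1+\dots+r_{G_i}.
\]
On the interval from $r_1+\dots+r_{g-1}$ to $r_1+\dots+r_g$ we have $M_{\tx'}=m_g$, so $t_{\tx'}$ increases across it by $2r_g/m_g=c(U_g)$. We apply the same independent uniform labelling to both trees and suppress it in the notation. Then
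\begin{equation}\label{coupling}
\widetilde T=T(\tx'),\qquad\text{while $T=T(\tx)$ is Kingman's $n$-coalescent.}
\end{equation}
It remains to show that $\tx'$ is close to $\tx$, and that $T(\cdot)$ is stable.

\begin{lemma}\label{lem3}
Under the assumptions of Theorem~\ref{THM4}, for all $s>0$,
\[
\IP\bigl[\|\tx-\tx'\|_\infty>(2+12s)\rho\bigr]\leq2ne^{-s}+8\omega/c.
\]
\end{lemma}

\begin{proof}
Let $\cG_g$ be generated by $U_1,\dots,U_g$ and the outcomes of the steps before $g$. Fix a gap $i$, and let $q_g=\IP[G_i=g\mid\cG_g]$. Define $a_g=|\lambda_{g,i}-r_g|$ on the event $\{G_i\geq g,\ U_g\text{ regular}\}\in\cG_g$, and $a_g=0$ off this event.

On this event $q_g=\IE[h_{g,i}\mid\cG_g]$, and \eqref{reg} gives
\begin{equation}\label{qlow}
q_g\geq(1-\rho)r_g\geq r_g/2.
\end{equation}
Also $0\leq\lambda_{g,i}-h_{g,i}\leq h_{g,i}^2\leq\rho h_{g,i}$ there. Hence
\[
a_g\leq2\rho,\qquad\IE[a_g\mid\cG_g]\leq\rho r_g+\rho q_g\leq3\rho q_g.
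\]
Put $b_g=a_g/(12\rho)$. Since $e^b\leq1+2b$ for $0\leq b\leq1$, we have $\IE[e^{b_g}\mid\cG_g]\leq1+q_g/2$. So on $\{G_i\geq g\}$,
\[
\IE\bigl[e^{b_g}(1+\I[G_i>g])\bigm|\cG_g\bigr]\leq2\,\IE[e^{b_g}\mid\cG_g]-q_g\leq2.
\]
Thus $e^{b_1+\dots+b_g}(1+\I[G_i>g])$ is a supermartingale started at $2$, and $\IP[\sum_ga_g>12\rho s]\leq2e^{-s}$. By construction,
\[
\sum_{g<G_i}\lambda_{g,i}<x_i\leq\sum_{g\leq G_i}\lambda_{g,i}.
\]
So $|x_i-x_i'|\leq2\rho+\sum_ga_g$, provided all environments up to step $\tau=\max_jG_j$ are regular.

By a union bound over $i$, it suffices to show that this proviso fails with probability at most $8\omega/c$. We may assume $\omega\leq c/2$. If $g\leq\tau$ and $U_g$ is regular, then by \eqref{qlow}
\[
\IE\Bigl[\frac1{m_{g+1}}-\frac1{m_g}\Bigm|\cG_g\Bigr]\geq\frac{\IE[m_g-m_{g+1}\mid\cG_g]}{m_g(m_g-1)}\geq\frac{c(U_g)}4.
\]
Sum over $g$, and use that $U_g$ is independent of $\{g\leq\tau\}$ and that $c(U)\leq1$. This gives $(c-\omega)\IE\tau\leq4$. The failure probability is therefore at most $\omega\IE\tau\leq8\omega/c$.
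\end{proof}

To compare data, we use the distance
\[
d(T,T')=\Bigl(\sum_A\bigl(\sqrt{\ell_A(T)}-\sqrt{\ell_A(T')}\bigr)^2\Bigr)^{1/2}.
\]
The next lemma is the source of the square root in Theorem~\ref{THM1}. A perturbation of size $\eta$ changes the topology of $T(\tx)$ in many places, but $d^2$ is essentially quadratic in $\eta$.

\begin{lemma}\label{lem4}
For $0<\eta\leq1/4$,
\[
\IE\bigl[d(T(\tx),T(\tx'))^2\,\I[\|\tx-\tx'\|_\infty\leq\eta]\bigr]\leq C\eta^2\log(1/\eta)\log n.
\]
\end{lemma}

\begin{proof}
Only intervals $A$ of positions can be lineages. An interval with $k<n$ positions has $k-1$ inner gaps and one or two boundary gaps; call the remaining gaps outer. Let $L$ be the maximum of $\tx$ over the inner gaps, with $L=0$ if $k=1$. Let $H$ be the minimum of $\tx$ over the boundary gaps. Then
\[
\ell_A(T(\tx))=f(H),\qquad\text{where}\quad f(z)=\int\I[L\leq y<z]\,\frac{2\,dy}{M_\tx(y)}.
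\]
Suppose $\|\tx-\tx'\|_\infty\leq\eta$. Replacing $\tx$ by $\tx'$ moves $L$ and $H$ by at most $\eta$, and
\begin{equation}\label{sand}
M_\tx(y+\eta)\leq M_{\tx'}(y)\leq M_\tx(y-\eta).
\end{equation}
Shifting the variable of integration by $\pm\eta$ gives
\[
f(H-2\eta)\leq\ell_A(T(\tx'))\leq f(H+2\eta).
\]
So the contribution of $A$ to $d^2$ is at most $D_A=(\sqrt{f(z)}-\sqrt{f(z-4\eta)})^2$, where $z=H+2\eta$. This bound depends on $\tx$ only.

Let $w=z-L$. If $w\leq0$, then $D_A=0$. Otherwise put $s=w\wedge1$. As $M_\tx$ is non-increasing,
\[
D_A\leq\frac{(f(z)-f(z-4\eta))^2}{f(z)}\leq2\psi(w)\frac{M_\tx(z-s)}{M_\tx(z)^2},\qquad\psi(w)=\frac{(4\eta\wedge w)^2}{w\wedge1}.
\]
We set $\psi(w)=0$ for $w\leq0$, and note that
\[
\Psi:=\int_0^\infty\psi(w)e^{-w}\,dw\leq C\eta^2\log(1/\eta).
\]

Condition on the inner and boundary coordinates of $\tx$. Let $q$ be the number of outer gaps, and let $Y$ and $Y'$ count the outer coordinates exceeding $z-s$ and $z$. Since $z-s\geq L$, we have $M_\tx(z-s)\leq3+Y$, and clearly $M_\tx(z)\geq1+Y'$. Moreover $Y\sim\Bin(q,e^{s-z})$, and $Y'\sim\Bin(Y,e^{-s})$ given $Y$. We use the elementary bounds
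\begin{equation}\label{bin}
\IE\frac1{W+1}\leq\frac1{(l+1)p},\qquad\IE\frac1{(W+1)(W+2)}\leq\frac1{(l+1)(l+2)p^2},\qquad W\sim\Bin(l,p).
\end{equation}
They show that the conditional mean of $(3+Y)/(1+Y')^2$ is at most that of $3e^2/(Y+1)$, and hence that
\begin{equation}\label{DA}
\IE D_A\leq C\,\IE\Bigl[\psi(w)\Bigl(1\wedge\frac{e^{w+L}}{q+1}\Bigr)\Bigr].
\end{equation}

Now $H$ is independent of $L$, and $\IE e^{-L}=1/k$. There are two intervals of size $k$ with one boundary gap. For these, the density of $w$ given $L$ is at most $e^{2\eta-L-w}$, so \eqref{DA} is at most $C\Psi/k$. There are $n-k-1=q+1$ intervals of size $k$ with two boundary gaps. For these, the density is at most $2e^{4\eta-2L-2w}$, so \eqref{DA} is at most $C\Psi/(k(q+1))$. The intervals of size $k$ thus contribute at most $C\Psi/k$ in total, and we sum over $k<n$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM4}}

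\begin{proof}[Proof of Theorem~\ref{THM4}]
We use the coupling \eqref{coupling}. If $\|\tx-\tx'\|_\infty\leq\eta$, then \eqref{sand} gives, for each $i$,
\[
t_\tx\bigl((x_i-2\eta)\vee0\bigr)\leq t_{\tx'}(x_i')\leq t_\tx(x_i+2\eta).
\]
Let $\Lambda$ be the Lipschitz constant of $y\mapsto\log(t_\tx(y)+1/n)$ on $[0,\infty)$. In both trees, the coalescence time of two positions is the largest height of a gap between them. So the left side of \eqref{tree} is at most $2\eta\Lambda$. Take $\eta=(2+12\log(4n/\delta))\rho$. Then \eqref{tree} follows from Lemma~\ref{lem3} and the bound $\IP[\Lambda>44/\delta]\leq\delta/2$ of Lemma~\ref{lem5} below.

For \eqref{data}, recall that the Hellinger affinity of Poisson laws with means $a$ and $b$ is $\exp(-(\sqrt a-\sqrt b)^2/2)$. Affinities multiply over independent coordinates, and two laws with affinity $\varrho$ are within $(1-\varrho^2)^{1/2}$ in total variation. The data generated by two fixed trees are therefore within $\sqrt{\theta/2}$ times their $d$-distance in total variation. By convexity and the triangle inequality,
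\begin{align*}
\dtv(\cP_{n,\theta},\cK_{n,\theta})\leq{}&\IP[\|\tx-\tx'\|_\infty>\eta]+\sqrt\theta\,\IE\bigl[d(T,\widetilde T)\,\I[\|\tx-\tx'\|_\infty\leq\eta]\bigr]\\
&+\sqrt\theta\,\IE d(\widetilde T,T^N).
\end{align*}
Take $\eta=(2+12\log(2n/\rho))\rho\leq C\rho\log(n/\rho)$. If $\eta>1/4$, then \eqref{data} is trivial for large $C$. Otherwise the first term is at most $\rho+8\omega/c$ by Lemma~\ref{lem3}. The second is at most $C\sqrt\theta\,\eta\log(n/\rho)$ by Lemma~\ref{lem4} and the Cauchy--Schwarz inequality. The third is bounded in the same way using Lemma~\ref{lem6} below.
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}\label{lem5}
For $w\geq22$, we have $\IP[\Lambda>w]\leq22/w$.
\end{lemma}

\begin{proof}
Let $\tau_k$ be the time at which $T$ first has $k$ lineages. Differentiating gives
\[
\Lambda=\max_{1\leq k\leq n}\frac2{k(\tau_k+1/n)}.
\]
If $\Lambda>w$, then $k\tau_k<2/w$ for some $k\leq n/2$. The holding times with $k+1,\dots,2k$ lineages show that $\tau_k\geq\Gamma_k/(2k^2)$, where $\Gamma_k$ is a sum of $k$ independent standard exponentials. Finally,
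\[
\IP[\Gamma_k<4k/w]\leq\frac{(4k/w)^k}{k!}\leq\Bigl(\frac{4e}w\Bigr)^k,
\]
and the sum over $k\geq1$ is at most $8e/w\leq22/w$.
\end{proof}

\begin{lemma}\label{lem6}
We have $\IE d(\widetilde T,T^N)^2\leq Cn\kappa\log(1+1/\kappa)$.
\end{lemma}

\begin{proof}
We may assume $\kappa>0$, and we note that $\kappa\leq1$. The two trees have the same branches, of which there are fewer than $2n$. List them in order of creation, breaking ties from left to right. Fix a place in the list, and condition on the environments and outcomes up to the step at which this branch is created.

Let $\tau$ be the number of steps for which the branch lasts. In each step it ends with conditional probability at least $c$, so $\IE\tau\leq1/c$. Its two lengths are $c\tau$ and $c\tau+S_\tau$, where $S_t$ is the sum of $c(U_g)-c$ over the next $t$ steps. The summands are independent of the past, with mean zero and variance $c\kappa$. Hence
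\[
\frac{S_t^2}{ct+\kappa}-\sum_{l=1}^t\frac{c\kappa}{cl+\kappa}
\]
is a supermartingale. The subtracted sum is at most $\kappa\log(1+ct/\kappa)$. Optional stopping, Fatou's lemma and Jensen's inequality give
\[
\IE\frac{S_\tau^2}{c\tau+\kappa}\leq\kappa\log(1+1/\kappa).
\]
To finish, use $(\sqrt a-\sqrt b)^2\leq\kappa+2(a-b)^2/(a+\kappa)$ for $a,b\geq0$. This holds because the left side is at most $a+b$, and is also at most $(a-b)^2/(a+b)$ when $a+b>\kappa$.
\end{proof}

\section{Proof of Theorems~\ref{THM1} and~\ref{THM2}: Wright--Fisher model}\label{sec4}

\subsection{Upper bounds}

\begin{lemma}\label{lem7}
In the Wright--Fisher model with $U$ constant and $n\leq N/16$, condition \eqref{reg} holds with $\rho=8n/N$.
\end{lemma}

\begin{proof}
Here $r=m/(2N)$, and the ordered family sizes $(b_1,\dots,b_k)$ of $m$ children have probability
\[
\binom Nk\frac{m!}{N^m\,b_1!\cdots b_k!}.
\]
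Condition on the states of all gaps other than $j$. Suppose that, with gap $j$ open, there are $k$ families and those next to gap $j$ have sizes $a$ and $b$. The conditional odds that gap $j$ is closed are then
\[
o=\frac k{N-k+1}\cdot\frac{a!\,b!}{(a+b)!}\leq\bar r:=\frac m{2(N-m+1)}.
\]
Hence $h_j\leq\bar r$. We also have $r\leq\bar r\leq n/N$ and $\bar r\leq r(1+2n/N)$.

If neither neighbouring gap is closed, which has probability at least $1-2\bar r$, then $a=b=1$ and $o\geq k/(2N)$. Also $\IE(m-k)\leq m\bar r$. Therefore
\[
\IE h_j=\IE\frac o{1+o}\geq(1-\bar r)(1-3\bar r)r\geq(1-4n/N)r,
\]
and $\IE|h_j-r|=2\IE(h_j-r)_++r-\IE h_j\leq8nr/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}(i) and Theorem~\ref{THM2}]
Apply Theorem~\ref{THM4} with $\rho=8n/N$ and $\omega=\kappa=0$. For $n>N/16$, Theorem~\ref{THM1}(i) is trivial.
\end{proof}

\subsection{Lower bound}

\citet{Wakeley2003} observed that large Wright--Fisher samples have an excess of singleton mutations in expectation. We use a related statistic which works at all mutation rates: the number $X$ of sampled individuals whose sequence differs from all the others. It is a non-decreasing function of the data. Put
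\[
\phi(k)=\frac k{\theta+k},\qquad\zeta=\frac{n+\theta}N,\qquad\sigma=\sqrt\theta\,\phi(n),\qquad\chi(\theta)=\frac{n\theta}{n-1+\theta},
\]
so that $\sigma\zeta=\sqrt\theta\,n/N$. We show that $X$ has fluctuations of order at most $\sigma$ under the coalescent, where its mean is $\chi(\theta)$, and that in the Wright--Fisher model it is larger by order $\sigma^2\zeta$. In the next three lemmas we assume that
\begin{equation}\label{regime}
\zeta\to0,\qquad\sigma\zeta\to\infty,
\end{equation}
and that $N$ is large. These conditions force $n\to\infty$ and $\theta\to\infty$.

Follow the ancestral lines backwards, killing each at its first mutation. In each step every line is killed independently with probability $1-e^{-\mu}$, and the survivors then choose their parents. Call a line \emph{single} if it has not merged with another live line. Then $X$ is the number of lines that are single when killed. After $g$ steps, let $J_g$ be the number of live lines, $S_g$ the number of live single lines, and $X_g$ the number of single lines killed so far. Let $\cF_g$ be the history of these steps, and define
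\[
Y_g=X_g+\frac{\theta S_g}{\theta+J_g-1}.
\]
Then $Y_0=\chi(\theta)$, and $Y_g=X$ for all large $g$.

We use the Efron--Stein inequality \citep{Steele1986} in the following form. If $f$ is a function of independent variables and $f_l$ does not depend on the $l$th of them, then $\Var f\leq\sum_l\IE(f-f_l)^2$.

\begin{lemma}\label{lem8}
There are numbers $w_j\in[1/7,2]$ such that, uniformly over the states with $J_g\geq1$,
\[
\IE[Y_{g+1}-Y_g\mid\cF_g]=S_g\Bigl(w_{J_g-1}\frac{\mu(J_g-1)}N+\bigo\Bigl(\frac1N\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Fix a single line. Let $R$ be the number of distinct parents chosen by the survivors among the other $j=J_g-1$ lines. The fixed line contributes $1$ to $Y_{g+1}$ if it is killed, $\theta/(\theta+R)$ if it survives and avoids these parents, and $0$ otherwise. Since $(1-R/N)\theta/(\theta+R)=1-(1+2\mu)\phi(R)$, the expected change in its contribution is
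\[
D=\phi(j)-e^{-\mu}(1+2\mu)\,\IE\phi(R).
\]
This vanishes if $j=0$, so let $j\geq1$. Put $\nu=j/N$ and $z=\nu e^{-\mu}$.

The mean of $R$ is
\[
\bar R=N\bigl(1-(1-e^{-\mu}/N)^j\bigr)=N(1-e^{-z})(1+\bigo(1/N))\geq j/2.
\]
Given the other lines, a line adds one to $R$ except with probability at most $\mu+\nu$. So $\Var R\leq j(\theta+j)/N$, and
\[
0\leq\phi(\bar R)-\IE\phi(R)=\IE\frac{\theta(R-\bar R)^2}{(\theta+\bar R)^2(\theta+R)}\leq\frac{\Var R}{(\theta+\bar R)^2}\leq\frac4N.
\]
With $b=\nu/(1-e^{-z})$, it follows that
\[
D=\frac\nu{2\mu+\nu}-e^{-\mu}(1+2\mu)\frac\nu{2\mu b+\nu}+\bigo\Bigl(\frac1N\Bigr).
\]
Taylor expansion gives
\[
b=1+\mu+\frac\nu2+\frac{\mu^2}2+\frac{\nu^2}{12}+\bigo((\mu+\nu)^3),\qquad e^{-\mu}(1+2\mu)=1+\mu-\frac{3\mu^2}2+\bigo(\mu^3).
\]
Therefore
\[
D=\mu\nu\,\frac{4\mu^2+\frac32\mu\nu+\frac16\nu^2+\bigo((\mu+\nu)^3)}{(2\mu+\nu)(2\mu b+\nu)}+\bigo\Bigl(\frac1N\Bigr).
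\]
The quadratic form in the numerator lies between $(2\mu+\nu)^2/6$ and $(2\mu+\nu)^2$, and $\mu+\nu\leq\zeta\to0$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem9}
We have $\Var(Y_{g+1}\mid\cF_g)\leq C\mu\phi(n)S_g$.
\end{lemma}

\begin{proof}
Given $\cF_g$, the variable $Y_{g+1}$ is a function of the independent fates of the $J_g$ lines. Fix one line, and let $\iota$ be the indicator that it is single. Condition on the fates of the others. Let $J$ and $S\leq J\wedge S_g$ be the numbers of live lines and live single lines that they would leave on their own. Put
\[
v=\frac\theta{\theta+J},\qquad\Delta=S\Bigl(\frac\theta{\theta+J-1}-v\Bigr)\leq\frac{2vS}{\theta+J}.
\]

We compare $Y_{g+1}$ with the value it takes when the fixed line survives and chooses an unoccupied parent. If the line is killed, which has probability at most $\mu$, the difference is $\iota\phi(J)+\Delta$. If it chooses an occupied parent, which has probability at most $J/N$, the difference is at most $\iota v+\Delta$ in absolute value, plus a further $2v$ if that parent was occupied by just one single line. The last event has probability at most $S/N$. The conditional mean square of the difference is therefore at most
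\[
C\Bigl(\iota\mu\phi(J)^2+\frac{\iota Jv^2}N+\frac{(\theta+J)\Delta^2}N+\frac{Sv^2}N\Bigr)\leq C\Bigl(\iota\mu\phi(n)+\frac{S_gv^2}N\Bigr).
\]

Each of the other lines in turn survives and finds a new parent with conditional probability at least $1/2$. So $J$ dominates $\Bin(J_g-1,1/2)$, and \eqref{bin} together with $v\leq1$ gives $\IE[v^2\mid\cF_g]\leq C\theta^2/(\theta+J_g)^2$. Sum over the $J_g$ lines, and use $J_g\theta^2/(N(\theta+J_g)^2)\leq2\mu\phi(n)$.
\end{proof}

\begin{lemma}\label{lem10}
Let $Z=(X-\chi(\theta))/(\sigma^2\zeta)$. Under $\cP_{n,\theta}$ the variables $Z$ are tight, and for every $a>0$,
\[
\limsup_{N\to\infty}\IP[Z\leq a/200]\leq2a.
\]
\end{lemma}

\begin{proof}
Let $s=\IE\sum_{g\geq0}S_g$. Since $\IE X=(1-e^{-\mu})s$, this is finite. By Lemmas~\ref{lem8} and~\ref{lem9},
\begin{equation}\label{doob}
X=\chi(\theta)+\Gamma+E+M,\qquad\Gamma=\frac\mu N\sum_{g:\,J_g\geq1}w_{J_g-1}S_g(J_g-1),
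\end{equation}
where $\IE|E|\leq Cs/N$, and $M$ is the limit of a martingale with $\IE M=0$ and $\IE M^2\leq C\mu\phi(n)s$. Taking expectations and using $1/N=2\mu/\theta$,
\[
(1-e^{-\mu})s\leq\chi(\theta)+C\mu s\Bigl(\frac nN+\frac1\theta\Bigr).
\]
By \eqref{regime}, this implies $\mu s\leq2\chi(\theta)\leq C\theta\phi(n)$. Consequently
\[
\IE M^2\leq C\sigma^2,\qquad\IE|E|\leq C\phi(n)\leq C\sigma,\qquad\IE\Gamma\leq C\theta\phi(n)\frac nN=C\sigma^2\zeta.
\]
As $\sigma\zeta\to\infty$, the difference $Z-\Gamma/(\sigma^2\zeta)$ tends to zero in probability. Since $\Gamma\geq0$, tightness follows.

For the second claim, note that $S_g$ is non-increasing, $S_0=n$, and $\IE(S_g-S_{g+1})\leq n(\mu+n/N)\leq n\zeta$. By Markov's inequality, with probability at least $1-2a$ we have $J_g\geq S_g\geq n/2$ for all $0\leq g\leq a/\zeta$. On this event,
\[
\Gamma\geq\frac\mu N\cdot\frac a\zeta\cdot\frac17\cdot\frac n2\cdot\frac n4=\frac{a\sigma^2\zeta}{112}.\qedhere
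\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}(ii)]
Let $\theta'>0$ depend on $N$ in any way, and put $z=(\theta'/\theta-1)_+$. It suffices to show that every subsequence has a further subsequence along which $\dtv(\cP_{n,\theta},\cK_{n,\theta'})\to1$.

We start with a reduction. Let $\delta=(\sqrt\theta\,n/N)^{-1/3}$. Keep only the first $\lceil\delta n\rceil$ individuals, and keep each mutation independently with probability $\delta$. This replaces $(n,\theta,\theta')$ by $(\lceil\delta n\rceil,\delta\theta,\delta\theta')$ and cannot increase the total variation distance. It preserves $z$ and the condition $\sigma\zeta\to\infty$, and it multiplies $\zeta$ by a factor tending to zero. Initially $\zeta\leq3$, so after one reduction \eqref{regime} holds. Along a subsequence, $z/\zeta$ now either tends to zero or is bounded away from zero. In the second case we reduce once more. We may thus assume \eqref{regime}, and that $z/\zeta$ tends to $0$ or to $\infty$.

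Under $\cK_{n,\vartheta}$, the partition of the sample into classes of identical sequences has the Ewens distribution with parameter $\vartheta$ \citep{Ewens1972,Kingman1982b}. A given individual is alone in its class with probability $\vartheta/(n-1+\vartheta)$. Two given individuals are both alone with probability $\vartheta^2/((n-1+\vartheta)(n-2+\vartheta))$. Hence
\[
\IE X=\chi(\vartheta),\qquad\Var X\leq\frac{2n(n-1)\vartheta}{(n-1+\vartheta)^2}.
\]
If $\vartheta=\theta(1+y)$ with $0\leq y\leq1$, this variance is at most $C\sigma^2$, and
\[
\chi(\vartheta)-\chi(\theta)=\frac{n(n-1)\theta y}{(n-1+\theta)(n-1+\vartheta)}
\]
lies between $y\sigma^2/C$ and $Cy\sigma^2$. So under $\cK_{n,\vartheta}$ the mean of $Z$ is of exact order $y/\zeta$, and its variance tends to zero. Note also that $Z$ is stochastically increasing in $\vartheta$.

If $z/\zeta\to0$, take $y=z$, so that $\theta'\leq\vartheta$. Then $\cK_{n,\theta'}[Z>a/200]\to0$. By Lemma~\ref{lem10}, the lower limit of the distance is at least $1-2a$, for every $a>0$. If $z/\zeta\to\infty$, take $y=z\wedge1$, so that $\theta'\geq\vartheta$ and $y/\zeta\to\infty$. Then $Z\to\infty$ in probability under $\cK_{n,\theta'}$, while $Z$ is tight under $\cP_{n,\theta}$. In both cases the distance tends to one.
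\end{proof}

\section{Proof of Theorem~\ref{THM3}: Cannings model}\label{sec5}

We take $U=\tV$. There is no simple formula for $h_j$, and we estimate it by comparing configurations that differ in one family.

\begin{lemma}\label{lem11}
If $\eps=nB/N\leq1/32$, then every offspring vector $(v_1,\dots,v_N)$ with $\max_iv_i\leq B$ is $16\eps$-regular.
\end{lemma}

\begin{proof}
All probabilities are conditional on this vector. Let $Q=\sum_i\binom{v_i}2$, so that $r=mQ/(N(N-1))\leq\eps$. We may assume $Q>0$. A \emph{configuration} lists, in order, the distinct parents $i_1,\dots,i_k$ of the $m$ children and the sizes $b_1,\dots,b_k$ of their families. Its probability is
\begin{equation}\label{conf}
\binom Nm^{-1}\frac1{k!}\prod_{l=1}^k\binom{v_{i_l}}{b_l}.
\end{equation}

\smallskip\noindent{\bf A uniform bound.}
The states of gaps $1,\dots,j-1$ specify the sizes of the first $l-1$ families, for some $l$, and say that $b_l\geq a$, for some $a\geq1$. Here $a=1$ unless gap $j-1$ is closed. Let $P_s$ be the probability that the first $l-1$ sizes are as specified and $b_l=s$. Then
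\begin{equation}\label{hP}
h_j=\sum_{s>a}P_s\Big/\sum_{s\geq a}P_s.
\end{equation}
Take a configuration of positive probability counted by $P_{s+1}$, where $s\geq1$. It has $k<m$ families. Reduce $b_l$ by one, and insert directly after family $l$ a family of size one with any unused parent. The resulting configurations are counted by $P_s$, and each determines the original. By \eqref{conf}, their total probability divided by that of the original is
\[
\frac{s+1}{(k+1)(v_{i_l}-s)}\sum_{i\text{ unused}}v_i\geq\frac{2(N-mB)}{mB}\geq\frac1\eps.
\]
Hence $P_{s+1}\leq\eps P_s$, and so $h_j\leq\eps$.

\smallskip\noindent{\bf One pair against two singletons.}
Fix an ordered list of $k-2$ families, with parent set $\mathcal{J}$, containing $m-2$ children. Fix also a place in the list for the other two children. Let $o$ be the probability that these two form one family there, divided by the probability that they form two. By \eqref{conf},
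\[
o=k\sum_{i\notin\mathcal{J}}\binom{v_i}2\Big/\sum_{i,i'\notin\mathcal{J},\ i\neq i'}v_iv_{i'}.
\]
The denominator lies between $(N-mB)^2$ and $N(N-1)$. Therefore
\begin{equation}\label{odds}
r\,\frac km\Bigl(1-\frac1Q\sum_{i\in\mathcal{J}}\binom{v_i}2\Bigr)\leq o\leq\frac r{(1-\eps)^2}.
\end{equation}

\smallskip\noindent{\bf Upper deviations.}
The upper bound in \eqref{odds} gives $P_2\leq r(1-\eps)^{-2}P_1$. With \eqref{hP} and $P_{s+1}\leq\eps P_s$, this shows that $h_j\leq r(1-\eps)^{-3}$ when $a=1$. Let $q_j=\IE h_j$ be the probability that gap $j$ is closed, and let $q_0=0$. Then $q_j\leq r(1-\eps)^{-3}+\eps q_{j-1}$, so $q_j\leq r(1-\eps)^{-4}$ by induction. It follows that
\[
\IE(h_j-r)_+\leq r\bigl((1-\eps)^{-3}-1\bigr)+\eps q_{j-1}\leq r\bigl((1-\eps)^{-4}-1\bigr)\leq5\eps r.
\]

\smallskip\noindent{\bf The mean.}
Let $F$ be the event that both children next to gap $j$ form families of size one. Let $k$ now be the total number of families, and let $Q'$ be the sum of $\binom{v_i}2$ over their parents. Counting only the configurations in which gap $j$ lies inside a family of size two, the lower bound in \eqref{odds} gives
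\[
\frac{q_j}r\geq\IE\Bigl[\I[F]\,\frac km\Bigl(1-\frac{Q'}Q\Bigr)\Bigr]\geq1-\IP[F^c]-\frac{\IE(m-k)}m-\frac{\IE Q'}Q.
\]
Each gap is closed with probability at most $\eps$, so $\IP[F^c]\leq3\eps$ and $\IE(m-k)\leq\eps m$. Parent $i$ is used with probability at most $mv_i/N\leq\eps$, so $\IE Q'\leq\eps Q$. Thus $q_j\geq(1-5\eps)r$, and
\[
\IE|h_j-r|=2\IE(h_j-r)_++r-q_j\leq15\eps r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM3}]
The bound is trivial if $nB/N>1/32$. Otherwise apply Theorem~\ref{THM4} with $U=\tV$ and $\rho=16nB/N$. By Lemma~\ref{lem11}, $\omega\leq N\IP[V_1>B]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
Write $(p_{ij})=(1-u)\mathrm{Id}+u\Pi$. Then $\Pi$ is a stochastic matrix with the same stationary distribution as $(p_{ij})$. In the Cannings model, mark each birth independently with probability $u$, and let the type make one step of $\Pi$ at each marked birth. The types of a stationary sample are obtained by giving the root the stationary distribution and making these steps down the tree. A sample from the stationary diffusion is obtained in the same way from Kingman's coalescent, with marks at rate $\theta/2$ \citep{Griffiths1994}.

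In both cases, the conditional law of the types is the same function of the numbers of marks on the branches $A$. It therefore suffices to compare the laws of these numbers. For the diffusion the law is $\cK_{n,\theta}$. For the Cannings model it differs from $\cP_{n,\theta}$ only in that a branch of $l$ generations carries a $\Bin(l,u)$ number of marks, instead of a Poisson number with mean $lu$.

By \citet[Theorem~1]{Kontoyiannis2005}, a sum of independent Bernoulli$(p_i)$ variables with total mean $\lambda$ has relative entropy at most $\lambda^{-1}\sum_ip_i^3/(1-p_i)$ with respect to the Poisson$(\lambda)$ law. For one branch this is $u^2/(1-u)\leq2u^2$. Given the tree, the total relative entropy is thus at most $4nu^2$, and Pinsker's inequality bounds the total variation distance by $u\sqrt{2n}$.
\end{proof}

\end{document}
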